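\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\AdS}{\mathbb{ADS}^{2,1}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cro}{cr}

\title[Prescribed metrics on convex subsets of anti-de Sitter space]
{A Short Proof of the Prescribed Metric Theorem for Convex Subsets of
Anti-de Sitter Space Spanning a Quasi-Circle}
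\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a quasi-symmetric map, and let $h^+$, $h^-$ be complete conformal
metrics on the disc with bounded derivatives and with curvature in a compact
subinterval of $(-\infty,-1)$. Mesbah proved that some globally hyperbolic
convex subset of anti-de Sitter $3$-space has boundary metrics $h^\pm$ and
gluing map $f$. We give a shorter proof. It also starts from Tamburelli's
theorem for closed surfaces, but the passage to the disc rests on one a priori
bound for the principal curvatures, which we obtain from the maximum principle
and linear algebra in $\R^{2,2}$. Only four derivatives of the conformal factors
need to be bounded.
\end{abstract}

\maketitle

\section{Introduction}

Anti-de Sitter space $\AdS$ is the model for Lorentzian $3$-manifolds of
curvature $-1$. Mess \cite{Mess} showed that its globally hyperbolic quotients
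behave much like quasi-Fuchsian manifolds, and in both settings one can ask which
metrics occur on the boundary of a convex subset. For compact hyperbolic
manifolds with smooth strictly convex boundary, existence is due to Labourie
\cite{Lab} and uniqueness to Schlenker \cite{Sch06}. On the anti-de Sitter side,
Diallo \cite{Dia} realized any two hyperbolic metrics of a closed surface on the
boundary of a convex core, and Tamburelli \cite{Tam} realized any two metrics of
curvature less than $-1$ on the boundary of a compact convex spacetime. Prosanov,
Schlenker and Smith \cite{PSS} recently proved that the latter spacetime is
unique.

Without a group action, one considers convex subsets of $\AdS$ bounded by two
discs which meet at infinity along a quasi-circle. The data then consist of two
metrics and a gluing map between their ideal boundaries. Bonsante, Danciger,
Maloni and Schlenker \cite[Theorems D and E]{BDMS} realized every
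quasi-symmetric gluing map when the two metrics have the same constant curvature.
Schlenker \cite[Section 1.7]{Sch20} raised the question for variable curvature,
and Mesbah \cite{Mes} settled its existence part under the following condition.

\begin{definition}
Let $h_{-1}$ be the hyperbolic metric of the unit disc $\D$. A smooth metric
$h=e^{2\rho}h_{-1}$ has \emph{bounded derivatives of order $m$} if
$|\nabla^m\rho|$ is bounded on $\D$, the connection and the norm being those of
$h_{-1}$.
\end{definition}

Our purpose is to give a simpler proof of his result. The terms in the statement
are explained in Definitions \ref{def:convex} and \ref{def:gluing}.

\begin{theorem}\label{thm:main}
Let $h^+$ and $h^-$ be smooth complete conformal metrics on $\D$, with curvature
in $(-\frac1\epsilon,-1-\epsilon)$ for some $\epsilon>0$ and with bounded
derivatives of orders at most $4$. Let $f$ be a normalized quasi-symmetric map.
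Then there are a globally hyperbolic convex subset $\Omega$ and normalized
isometries $V^\pm:(\D,h^\pm)\to\partial^\pm\Omega$ whose gluing map is $f$.
\end{theorem}

This contains \cite[Theorem 1.4]{Mes}, where derivatives of all orders are
assumed to be bounded. The bound of order $0$ is automatic, by the Schwarz lemma
\cite{Tro}.

We keep the general plan of \cite{BDMS} and \cite{Mes}: approximate the data by
equivariant data, apply Tamburelli's theorem, and take a limit with the help of
the left and right projections. The difficulty is to control the approximating
convex subsets. In \cite{Mes} this is done in two stages. The quasi-circles are
controlled first, through the width criterion of Bonsante and Schlenker
\cite{BS}. The principal curvatures are controlled next, through Schlenker's
theory of degenerating isometric immersions \cite{Sch96} and compactness results
from \cite{BDMS}.

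We use none of these results, and bound the principal curvatures directly in
terms of the gluing map (Proposition \ref{prop:bound}). Consider a boundary point
where the principal curvature is huge and nearly maximal. The maximum principle
forces both this point and the point dual to its tangent plane to lie almost in
the convex hull of the curve at infinity. These two points are orthogonal in
$\R^{2,2}$, so the curve is almost a lightlike quadrilateral. This is
incompatible with a bound on the gluing map. The approximation is simpler too. We
make a Beltrami coefficient periodic and cut off the conformal factors, whereas
\cite{Mes} uses \cite[Proposition 9.1]{BDMS}, solves a prescribed curvature
equation and estimates the solutions. Besides textbook material and standard
anti-de Sitter geometry, the only result that we quote is Tamburelli's theorem.

Several ideas in the proof come from earlier work. That a lightlike quadrilateral
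is detected by the cross-ratios of the midpoints of its sides is the idea of
\cite[Proposition 8.3]{BDMS}; we derive it from a differential inequality along
geodesics. Inequality \eqref{eq:pog} is Pogorelov's classical computation
\cite{Pog}, and weighting the largest curvature by a function of the normal is a
familiar device, see for example \cite{SUW}. Relations between principal
curvatures and the curve at infinity were studied in \cite{BS,Sep,Tre} for
constant mean curvature and in \cite{BSe18} for constant Gaussian curvature.
Periodic Beltrami coefficients of the kind used here appear for instance in
\cite{AIPP}. The main new step is Lemma \ref{lem:max}, together with the
separation argument of Section \ref{ss:proofbound}.

\subsection*{Outline of the paper}
Sections \ref{s:prelim} and \ref{s:ads} collect what we need about the disc and
about $\AdS$. Section \ref{s:convex} introduces globally hyperbolic convex
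subsets. In Section \ref{s:gluing} we define gluing maps and prove the curvature
bound. The equivariant data are built in Section \ref{s:approx}, and the limit is
taken in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

\subsection{Quasi-conformal and quasi-symmetric maps}
We identify $(\D,h_{-1})$ with $\HH^2$ and $\partial\D$ with $\RP^1$. A
$k$-quasi-conformal homeomorphism of $\D$ extends to a homeomorphism of
$\overline\D$, and we call its boundary map \emph{$k$-quasi-symmetric}. Both maps
are \emph{normalized} if they fix $0,1,\infty\in\RP^1$. For four points in cyclic
order on the unit circle we put
\[
\cro(z_1,z_2,z_3,z_4)=\frac{|z_2-z_3|\,|z_4-z_1|}{|z_1-z_2|\,|z_3-z_4|}.
\]
Shifting the indices by one inverts this number. The following facts are
classical \cite{AB,LV}; the last one expresses the quasi-invariance of the modulus
of a quadrilateral.
\begin{itemize}
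\item[(Q1)] The normalized $k$-quasi-conformal homeomorphisms form a compact set
for uniform convergence on $\overline\D$.
\item[(Q2)] Each $\mu$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a
unique normalized quasi-conformal homeomorphism $F_\mu$. If $\mu$ is invariant
under a Fuchsian group $\Gamma$, then $F_\mu\Gamma F_\mu^{-1}$ is Fuchsian. If
$\mu_n\to\mu$ almost everywhere and $\sup_n\|\mu_n\|_\infty<1$, then
$F_{\mu_n}\to F_\mu$ uniformly.
\item[(Q3)] If the maps $f_n$ are $k$-quasi-symmetric and
$\cro(z_1^n,\dots,z_4^n)\to0$, then $\cro(f_n(z_1^n),\dots,f_n(z_4^n))\to0$.
\end{itemize}

\subsection{Angles and cross-ratio}
For $M\ge1$, let $\cH_M$ be the set of smooth metrics $h=e^{2\rho}h_{-1}$ with
$|\nabla^m\rho|\le M$ for $0\le m\le4$ and with curvature $K\le-1-1/M$. This set
is invariant under $\PSL$. The formula
\begin{equation}\label{eq:K}
K=-e^{-2\rho}(1+\Delta\rho)
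\end{equation}
bounds $K$ and its first two derivatives in terms of $M$. Such a metric is
$\mathrm{CAT}(-1)$ and bi-Lipschitz to $h_{-1}$. Hence, for each $x\in\D$, the
endpoints of the $h$-geodesic rays identify the circle of directions at $x$
homeomorphically with $\partial\D$, see \cite[Chapter III.H]{BH}. We write
$\angle_x(z,z')$ for the angle between the rays from $x$ to $z$ and to $z'$.

\begin{lemma}\label{lem:cr}
Let $h_n\in\cH_M$, and let $z_1^n,\dots,z_4^n\in\partial\D$ be in cyclic order.
Suppose that there are points $x_n,y_n\in\D$ such that, in the metrics $h_n$,
\[
d(x_n,y_n)\to0,\qquad \angle_{x_n}(z_1^n,z_2^n)\to\pi,\qquad
\angle_{y_n}(z_3^n,z_4^n)\to\pi .
\]
Then $\cro(z_1^n,\dots,z_4^n)\to0$.
\end{lemma}

\begin{proof}
We may take $x_n=0$ and pass to subsequences. So assume that $h_n$ converges
locally in $C^3$ to a metric $h$, that $z_i^n\to z_i$, and that the four rays
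converge to $h$-geodesic rays from $0$. The rays are uniform quasi-geodesics of
$\HH^2$, so by the Morse lemma their limits end at the points $z_i$. The four
limit directions are therefore in weak cyclic order. The first two are opposite,
and so are the last two. Thus $z_2=z_3\ne z_4=z_1$.
\end{proof}

\subsection{Elliptic regularity}
We use the following consequence of Nirenberg's $C^{2,\alpha}$ estimate in two
variables \cite{Nir} and of the Schauder estimates; see also
\cite[Chapter 17]{GT}.

\begin{theorem}\label{thm:nir}
Let $u_n$ be smooth solutions of a fixed smooth equation $F(x,u,Du,D^2u)=0$ in a
plane domain. If they are uniformly bounded in $C^2$ and the equation is
uniformly elliptic along them, then they are uniformly bounded in every $C^m$ on
compact subsets.
\end{theorem}

\section{Anti-de Sitter space}\label{s:ads}

A general reference for this section is \cite{BSe20}.

\subsection{The models}
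Write vectors of $\R^{2,2}=\R^2\times\R^2$ as $Z=(Z',Z'')$, and let
$q(Z)=\ip ZZ=|Z'|^2-|Z''|^2$. For such vectors $|\cdot|$ is the Euclidean norm.
The space $\AdS$ is the image of $\HH^{2,1}=\{q=-1\}$ in $\RP^3$, and
$\partial_\infty\AdS$ is the image of the null cone.

By a \emph{frame} we mean a pair $(X,Y)$ of orthogonal vectors of $\HH^{2,1}$. It
is \emph{future} or \emph{past} according to the time orientation of $Y$ as a
tangent vector at $X$. This type is given by the sign of $\det(X'',Y'')$, so
$(X,Y)$ and $(Y,X)$ have opposite types. The isometries preserving time
orientation act transitively on the frames of each type.

We also identify $(\R^{2,2},q)$ with the real $2\times2$ matrices equipped with
$-\det$. Then $\HH^{2,1}=\SL$ and $\AdS=\PSL$, and $\PSL\times\PSL$ acts by
$(g_1,g_2)\cdot g=g_1gg_2^{-1}$. Taking the image and the kernel of a matrix of
rank one identifies $\partial_\infty\AdS$ with $\RP^1\times\RP^1$. Two of its
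points are orthogonal exactly when they share a coordinate. A \emph{quasi-circle}
is the graph of a quasi-symmetric map; distinct points of a quasi-circle are thus
never orthogonal.

\subsection{Meridians}
A \emph{meridian} is a set of null vectors
$C=\{(\zeta,\theta(\zeta)):\zeta\in S^1\}\subset\R^{2,2}$, where
$\theta:S^1\to S^1$ is $1$-Lipschitz. Meridians form a compact set for uniform
convergence of $\theta$. We put
\[
C^*=\{Z:\ip Z\xi\le0\text{ for all }\xi\in C\}.
\]
This is a closed convex cone, and the Lipschitz condition says that
$C\subset C^*$.

\begin{lemma}\label{lem:dual}
We have $q\le0$ on $C^*$, with equality only at the non-negative multiples of
points of $C$. Moreover $\ip ZT\le1$ for all $Z,T\in C^*\cap\HH^{2,1}$.
\end{lemma}

\begin{proof}
Let $Z\in C^*$ and write $Z'=|Z'|\zeta$ with $\zeta\in S^1$. Then
$|Z'|\le Z''\cdot\theta(\zeta)\le|Z''|$, and equality throughout gives
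$Z=|Z'|(\zeta,\theta(\zeta))$. The last assertion is the inequality
$q(Z+T)\le0$.
\end{proof}

A meridian $C$ is a \emph{rhombus} if there are positive multiples
$a_1,\dots,a_4$ of points of $C$ such that, with indices modulo $4$,
\begin{equation}\label{eq:rhombus}
\ip{a_i}{a_{i+1}}=0,\qquad \ip{a_i}{a_{i+2}}=-\tfrac12 .
\end{equation}
The $a_i$ then form a basis, and the four segments $[a_i,a_{i+1}]$ consist of
null vectors of $C^*$. By Lemma \ref{lem:dual} they form, after rescaling, a
Jordan curve inside $C$, which must be all of $C$.

\subsection{Spacelike surfaces}
Let $V:(\D,h)\to\HH^{2,1}$ be an isometric immersion with unit normal $N$, so
that $(V,N)$ is a frame at each point. The shape operator $B$ and the form
$b=h(B\cdot,\cdot)$ satisfy
\begin{equation}\label{eq:structure}
\nabla^2V=hV+bN,\qquad dN=dV\circ B,\qquad \det B=-1-K,
\end{equation}
and $\nabla b$ is totally symmetric by the Codazzi equation. On such a surface,
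derivatives and norms of tangent vectors refer to $h$. For $Z\in\R^{2,2}$ we put
$u_Z=-\ip ZV$ and $w_Z=-\ip ZN$. Then
\begin{equation}\label{eq:uw}
Z=u_ZV+w_ZN-dV(\nabla u_Z),\qquad \nabla^2u_Z=u_Zh+w_Zb,\qquad
\nabla w_Z=B\nabla u_Z .
\end{equation}
In particular, for any two vectors $Z$ and $T$,
\begin{equation}\label{eq:gram}
h(\nabla u_Z,\nabla u_T)=\ip ZT+u_Zu_T+w_Zw_T .
\end{equation}

\subsection{The left and right projections}
Each timelike geodesic of $\PSL$ is the set of isometries taking one given point
of $\HH^2$ to another. The geodesic through $V(x)$ and $N(x)$ thus defines two
points $\Pi_l(x),\Pi_r(x)\in\HH^2$ with
\begin{equation}\label{eq:proj}
V(x)\cdot\Pi_r(x)=N(x)\cdot\Pi_r(x)=\Pi_l(x).
\end{equation}
Krasnov and Schlenker \cite{KS} computed that the pull-backs of $h_{-1}$ by
$\Pi_l$ and $\Pi_r$ are the two forms $h((E\pm JB)\cdot,(E\pm JB)\cdot)$, where
$E$ is the identity and $J$ is the rotation by $\pi/2$. The second part of the
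next lemma is a variant of \cite[Lemma 3.18]{BS}.

\begin{lemma}\label{lem:proj}
Suppose that $h\in\cH_M$ and $0<B\le\Lambda E$.
\begin{enumerate}
\item The maps $\Pi_l,\Pi_r$ are diffeomorphisms of $\HH^2$, bi-Lipschitz with a
constant depending only on $M$ and $\Lambda$. In particular $\Pi=(\Pi_l,\Pi_r)$
has a boundary map $\partial\Pi:\partial\D\to\RP^1\times\RP^1$, whose two
components are homeomorphisms.
\item If $V$ is proper and accumulates in $\partial_\infty\AdS$ only on
$\partial\Pi(\partial\D)$, then $\partial\Pi$ extends $V$ continuously, as a map
into $\RP^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operators $E\pm JB$ have norm at most $1+\Lambda$ and determinant
$1+\det B\ge1$. So the two pull-back metrics are uniformly bi-Lipschitz to $h$,
and are complete. Hence $\Pi_l$ and $\Pi_r$ are coverings of $\HH^2$, and
therefore diffeomorphisms.

(2) Let $x_j\to z\in\partial\D$, and suppose that $V(x_j)$ converges in $\RP^3$
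to $(\alpha,\beta)=\partial\Pi(z')$. As M\"obius maps, the $V(x_j)$ converge to
the constant $\alpha$ locally uniformly on $\overline\D\setminus\{\beta\}$. By
\eqref{eq:proj}, either $\partial\Pi_r(z)=\beta$ or $\partial\Pi_l(z)=\alpha$. In
both cases $z=z'$.
\end{proof}

\section{Globally hyperbolic convex subsets}\label{s:convex}

\begin{definition}[{\cite[Section 4]{Mes}}]\label{def:convex}
Let $\Omega\subset\AdS\cup\partial_\infty\AdS$ be a convex body in an affine
chart of $\RP^3$, hence a topological ball. It is a \emph{globally hyperbolic
convex subset} if
\begin{itemize}
\item $\partial_\infty\Omega=\Omega\cap\partial_\infty\AdS$ is a quasi-circle;
\item the rest of $\partial\Omega$ consists of two disjoint smooth spacelike
discs, the future boundary $\partial^+\Omega$ and the past boundary
$\partial^-\Omega$;
\item their induced metrics are complete, with curvature in a compact subinterval
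of $(-\infty,-1)$.
\end{itemize}
\end{definition}

Let $\widehat\Omega\subset\{q\le0\}$ be one of the two closed convex cones over
$\Omega$, and let $C$ be the set of its null vectors $\xi$ with $|\xi'|=1$. For
$\xi\in C$ and $Z\in\widehat\Omega$ we have $q(\xi+\tau Z)\le0$ for all $\tau>0$,
so $\ip\xi Z\le0$. In particular $|\xi_1''-\xi_2''|\le|\xi_1'-\xi_2'|$ on $C$.
The map $\xi\mapsto\xi'$ thus embeds the topological circle $C$ in $S^1$, so it
is onto, and $C$ is a meridian. We call it the meridian of $\Omega$.

We lift an isometry $V:(\D,h)\to\partial^\pm\Omega$ to
$\widehat\Omega\cap\HH^{2,1}$, and we always take for $N$ the \emph{inward}
normal. The frames $(V,N)$ are then past on $\partial^+\Omega$ and future on
$\partial^-\Omega$. Since tangent planes are support planes, we have
\begin{equation}\label{eq:cone}
C\subset\widehat\Omega\subset C^*,\qquad V(x)\in\widehat\Omega,\qquad
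\ip{N(x)}{Z}\le0\quad\text{for all }x\in\D,\ Z\in\widehat\Omega .
\end{equation}
So both $V$ and $N$ take values in $C^*$. Also $b\ge0$, and hence $b>0$ because
$\det B>0$. For $Z\in\widehat\Omega$ we have $w_Z\ge0$, so \eqref{eq:uw} gives
\begin{equation}\label{eq:hess}
\nabla^2u_Z\ge u_Zh .
\end{equation}
Take $Z=V(y)$. Along a unit speed geodesic from $y$ we have $u_Z(0)=1$,
$u_Z'(0)=0$ and $u_Z''\ge u_Z$. Therefore
\begin{equation}\label{eq:dist}
\cosh d_h(x,y)\le-\ip{V(x)}{V(y)} .
\end{equation}
In particular $V$ is a proper map into $\R^{2,2}$.

We end this section with Tamburelli's theorem. It states that any two metrics of
curvature less than $-1$ on a closed oriented surface $\Sigma$ are induced on the
boundary of a convex globally hyperbolic anti-de Sitter manifold
$\Sigma\times[0,1]$. We need it on the universal cover, as described by Mess
\cite{Mess}. Call a triple $(h^+,h^-,f)$ \emph{equivariant} if $h^\pm$ are smooth
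conformal metrics on $\D$ of curvature less than $-1$, invariant under
torsion-free cocompact Fuchsian groups $\Gamma^\pm$, and $f$ is a normalized
quasi-symmetric map with $f\Gamma^+f^{-1}=\Gamma^-$.

\begin{theorem}[{\cite[Corollary 3.3]{Tam}}]\label{thm:tam}
Let $(h^+,h^-,f)$ be equivariant. There are normalized quasi-symmetric maps
$\phi_l,\phi_r$, each conjugating $\Gamma^+$ to a Fuchsian group, a globally
hyperbolic convex subset $\Omega$ with
$\partial_\infty\Omega=(\phi_l,\phi_r)(\partial\D)$, and isometries
$V^\pm:(\D,h^\pm)\to\partial^\pm\Omega$ with the following property. For every
$\gamma\in\Gamma^+$, the isometry
$(\phi_l\gamma\phi_l^{-1},\phi_r\gamma\phi_r^{-1})$ preserves $\Omega$, and it
corresponds to $\gamma$ under $V^+$ and to $f\gamma f^{-1}$ under $V^-$.
\end{theorem}

Here $f$ identifies $\Sigma=\D/\Gamma^+$ with $\D/\Gamma^-$ up to isotopy, and
$\phi_l,\phi_r$ are the boundary maps of the left and right holonomies. They are
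normalized by moving $\Omega$ with an isometry that preserves time orientation.

\section{Gluing maps}\label{s:gluing}

\subsection{Definition of gluing maps}

\begin{definition}\label{def:gluing}
Let $\Omega$ be a globally hyperbolic convex subset. Suppose that the isometries
$V^\pm:(\D,h^\pm)\to\partial^\pm\Omega$ extend continuously by homeomorphisms
$\partial V^\pm:\partial\D\to\partial_\infty\Omega$. The \emph{gluing map} is
$\Phi_\Omega=(\partial V^-)^{-1}\circ\partial V^+$, and we say that $\Omega$
\emph{realizes} $(h^+,h^-,\Phi_\Omega)$. The isometries are \emph{normalized} if
$\partial V^\pm(z)=(z,z)$ for $z=0,1,\infty$.
\end{definition}

In \cite{Mes}, $\partial V^\pm$ is defined through the boundary values of the
left projection. All the subsets that we construct satisfy
$\partial V^\pm=\partial\Pi^\pm$, so the two definitions agree for them.

\begin{lemma}\label{lem:equiv}
In Theorem \ref{thm:tam}, the surfaces $\partial^\pm\Omega$ have bounded
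principal curvatures, $\Omega$ realizes $(h^+,h^-,f)$, the isometries $V^\pm$ are
normalized, and $\partial V^\pm=\partial\Pi^\pm$.
\end{lemma}

\begin{proof}
By cocompactness the principal curvatures are bounded and Lemma \ref{lem:proj}
applies. The projections are equivariant, so
$\partial\Pi^+=(\phi_l,\phi_r)=\partial\Pi^-\circ f$ at the attracting fixed
points of elements of $\Gamma^+$. These points are dense, so the equalities hold
on $\partial\D$. Lemma \ref{lem:proj}(2) now gives
$\partial V^\pm=\partial\Pi^\pm$.
\end{proof}

The heart of the paper is that this curvature bound does not depend on the
groups.

\begin{proposition}\label{prop:bound}
For all $M$ and $k$ there is $\Lambda$ with the following property. Suppose that
$\Omega$ realizes $(h^+,h^-,f)$, where $h^\pm\in\cH_M$ and $f$ is
$k$-quasi-symmetric. If the principal curvatures of $\partial^\pm\Omega$ are
bounded, then they are at most $\Lambda$.
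\end{proposition}

It will follow from Lemmas \ref{lem:max} and \ref{lem:rhombus}.

\subsection{The maximum principle}
Let $\Omega$ be a globally hyperbolic convex subset with meridian $C$. Let
$V:(\D,h)\to\partial^\pm\Omega$ be an isometry with $h\in\cH_M$, and let $\kappa$
be the larger principal curvature.

\begin{lemma}\label{lem:max}
Let $o\in\D$ satisfy $\kappa\le2\kappa(o)$ on $\D$. Let $T\in\HH^{2,1}$ satisfy
$\ip T\xi<0$ for all $\xi\in C$, and put $s=\ip TV$ and $t=\ip TN$. If $s(o)>0$
or $t(o)>0$, then $\kappa(o)$ is bounded by a constant depending only on $M$,
$s(o)$ and $t(o)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dual} we have $s,t\le1$. So the function $v=3-s-t$ satisfies
$v\ge\max(1,|s|,|t|)$. At infinity $|V|\to\infty$, and $V/|V|$ accumulates on
positive multiples of points of $C$. Hence $s\to-\infty$ and $v\to+\infty$. Let
$\eta$ be one of the functions $s,t$, chosen so that $\delta=\eta(o)>0$. For
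$A>0$, the function
\[
G=\log\kappa-\log v+A\eta
\]
attains its maximum at some point $x$. From $G(x)\ge G(o)$ we get
$A\eta(x)\ge A\delta-\log(2v(o))$. We take $A\delta\ge2\log(2v(o))$, so that
$\eta(x)\ge\delta/2$.

We apply the elliptic operator $L=b^{ij}\nabla_i\nabla_j$, where $(b^{ij})$ is
the inverse of $b$, to the three terms of $G$. Below, $c$ is a large constant
depending only on $M$. The function $\psi=\log\det B=\log(-1-K)$ and its first
two derivatives are bounded in terms of $M$. Hence $\kappa\ge1/c$, and both
$\tr B$ and $\tr B^{-1}=\tr B/\det B$ lie between $\kappa/c$ and $c\kappa$. By
\eqref{eq:uw}, \eqref{eq:gram} and the Codazzi equation,
\[
Ls=s\tr B^{-1}+2t,\qquad Lt=t\tr B+2s+h(\nabla\psi,\nabla s),\qquad
|\nabla s|^2=s^2+t^2-1 .
\]
It follows that at $x$
\begin{equation}\label{eq:aux}
L\log v\le\frac{Lv}{v}\le c\kappa,\qquad L\eta\ge\frac{\delta\kappa}{c}-cv .
\end{equation}

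Choose an orthonormal eigenbasis $e_1,e_2$ of $B$ at $x$, with eigenvalues
$\kappa_1=\kappa\ge\kappa_2$. Extend $e_1$ by parallel transport along the
geodesics from $x$. The smooth function $\beta=b(e_1,e_1)$ satisfies
$\beta\le\kappa$, with equality at $x$. At $x$ we have $\beta_i=b_{11i}$ and
$\beta_{ii}=b_{11ii}$. Differentiating $\psi$ twice, and using the Codazzi and
Ricci identities, we find
\[
\psi_{11}=\sum_i\frac{b_{ii11}}{\kappa_i}
-\sum_{i,j}\frac{b_{ij1}^2}{\kappa_i\kappa_j},\qquad
b_{1122}-b_{2211}=K(\kappa_1-\kappa_2).
\]
Consequently
\[
\kappa_1L\log\beta=\psi_{11}+K\,\frac{\kappa_1-\kappa_2}{\kappa_2}
+\sum_{i,j}\frac{b_{ij1}^2}{\kappa_i\kappa_j}
-\sum_i\frac{b_{11i}^2}{\kappa_i\kappa_1}.
\]
The last sum is the part $j=1$ of the preceding one, and
$\kappa_1/\kappa_2=\kappa^2/\det B$. So at $x$
\begin{equation}\label{eq:pog}
L\log\beta\ge-c\kappa .
\end{equation}

Fix $c$ so that \eqref{eq:aux} and \eqref{eq:pog} hold. The function
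$\log\beta-\log v+A\eta$ has a local maximum at $x$, and therefore
\[
0\ge\Bigl(\frac{A\delta}{c}-2c\Bigr)\kappa(x)-Ac\,v(x).
\]
If also $A\delta\ge c(2c+1)$, this gives $\kappa(x)\le Ac\,v(x)$. Then
$G(o)\le G(x)\le\log(Ac)+A$, and so $\kappa(o)\le Ace^Av(o)$.
\end{proof}

\subsection{Excluding the rhombus}
We first locate the geodesic rays of $\partial^\pm\Omega$. Let $V$ be one of the
two isometries of Definition \ref{def:gluing}, with metric $h\in\cH_M$.

\begin{lemma}\label{lem:ray}
Let $\xi\in\widehat\Omega$ be a null vector representing $\partial V(z)$. At
every $x\in\D$, the angle $\alpha$ between $-\nabla u_\xi$ and the geodesic ray
from $x$ to $z$ satisfies
\[
\cos\alpha\ge\frac{u_\xi}{(u_\xi^2+w_\xi^2)^{1/2}} .
\]
\end{lemma}

\begin{proof}
The function $u=u_\xi$ is non-negative by \eqref{eq:cone} and convex by
\eqref{eq:hess}. By \eqref{eq:gram}, $|\nabla u|^2=u^2+w_\xi^2$, and this is
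positive because $\xi\ne0$. So $u$ has no minimum. The closed convex set
$\{u\le u(x)\}$ is therefore not compact, and it contains a geodesic ray from
$x$. Along this ray $u$ is bounded while $|V|\to\infty$, so $V$ converges to a
point of the quasi-circle orthogonal to $\xi$. The only such point is
$\partial V(z)$, so the ray ends at $z$.

Along the ray, \eqref{eq:hess} reads $(u'+u)'\ge u'+u$. If $u'+u$ were positive
at $x$, it would grow exponentially and $u$ would be unbounded. Hence
$|\nabla u|\cos\alpha=-u'\ge u$ at $x$.
\end{proof}

\begin{lemma}\label{lem:rhombus}
Let $\Omega_n$ realize $(h_n^+,h_n^-,f_n)$, where $h_n^\pm\in\cH_M$ and $f_n$ is
$k$-quasi-symmetric. Then the meridians $C_n$ of $\Omega_n$ do not converge to a
rhombus.
\end{lemma}

\begin{proof}
Suppose that $C_n$ converges to a rhombus $C$, with $a_i$ as in
\eqref{eq:rhombus}. Put
\[
X_\sigma=e^\sigma a_1+e^{-\sigma}a_3,\qquad Y_\tau=e^\tau a_2+e^{-\tau}a_4 .
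\]
The frames $(X_\sigma,Y_\tau)$ all have the same type. After shifting the indices
if necessary, they are past.

\emph{Step 1. Each $(X_\sigma,Y_\tau)$ is a limit of frames $(V,N)$ of
$\partial^+\Omega_n$, and each $(Y_\tau,X_\sigma)$ is a limit of frames of
$\partial^-\Omega_n$.}
Let $Q$ be the cone of non-negative combinations of the $a_i$. The
$a_i$-coordinate of a vector $Z$ is $-2\ip Z{a_{i+2}}$, so $C^*\subset Q$. The
vector $P=X_\sigma+Y_\tau$ pairs negatively with every non-zero vector of $Q$.
Limits of vectors of $C_n^*$ lie in $C^*$, so there is $\lambda>0$ such that
$-\ip PZ\ge\lambda|Z|$ on $C_n^*$ for large $n$. Hence $u_P$ has a minimum on
each of $\partial^\pm\Omega_n$. At the minimum point, \eqref{eq:uw} gives
\[
P=u_PV+w_PN,\qquad u_P^2+w_P^2=2,\qquad u_P\ge\lambda|V|,\qquad
w_P\ge\lambda|N| .
\]
So these frames are bounded. Any limit $(V,N)$ of a subsequence is a frame in $Q$
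of which $P$ is a positive combination. A timelike vector of $Q$ has positive
coordinates on some pair $a_i,a_{i+2}$, and a vector of $Q$ orthogonal to it lies
in the span of $a_{i+1},a_{i+3}$. Thus one of $V,N$ lies in the span of $a_1,a_3$
and the other in the span of $a_2,a_4$. So $(V,N)$ is $(X_\sigma,Y_\tau)$ or
$(Y_\tau,X_\sigma)$, and its type decides which.

\emph{Step 2. Cross-ratios.}
Let $p_i=a_i+a_{i+1}$. Let $p_i^n$ be the positive multiple of a point of $C_n$
with $(p_i^n)'=p_i'$, and let $\partial V_n^+(z_i^n)$ be the point which it
represents. Then $p_i^n\to p_i$, and $z_1^n,\dots,z_4^n$ are in cyclic order. We
have $\ip{X_0}{p_i}=-\frac12$ for all $i$, and
\[
\ip{Y_\tau}{p_1}=\ip{Y_\tau}{p_2}=\ip{Y_{-\tau}}{p_3}=\ip{Y_{-\tau}}{p_4}
=-\tfrac12e^{-\tau}.
\]
Apply Step 1 to the frames $(X_0,Y_{\pm\tau})$, and let $\tau$ tend to infinity
slowly enough with $n$. We obtain points $x_n,y_n$ such that $V_n^+(x_n)$ and
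$V_n^+(y_n)$ tend to $X_0$, and
\[
u_{p_i^n}\to\tfrac12,\qquad w_{p_i^n}\to0
\]
at $x_n$ for $i=1,2$, and at $y_n$ for $i=3,4$. By \eqref{eq:dist},
$d(x_n,y_n)\to0$. By \eqref{eq:gram} and $\ip{p_1}{p_2}=-\frac12$, the gradients
of $u_{p_1^n}$ and $u_{p_2^n}$ at $x_n$ have lengths tending to $\frac12$ and
scalar product tending to $-\frac14$. Their angle thus tends to $\pi$, and Lemma
\ref{lem:ray} gives $\angle_{x_n}(z_1^n,z_2^n)\to\pi$. In the same way
$\angle_{y_n}(z_3^n,z_4^n)\to\pi$. By Lemma \ref{lem:cr},
\[
\cro(z_1^n,z_2^n,z_3^n,z_4^n)\to0 .
\]
By Step 1, the same argument applies to $\partial^-\Omega_n$ with all indices
shifted by one. There $p_i^n$ represents $\partial V_n^-(f_n(z_i^n))$, so
$\cro(f_n(z_1^n),\dots,f_n(z_4^n))\to\infty$. This contradicts (Q3).
\end{proof}

\subsection{Proof of Proposition \ref{prop:bound}}\label{ss:proofbound}
Suppose that no $\Lambda$ works. Then there are subsets $\Omega_n$ as in the
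statement such that $\sup\kappa_n$ is finite and tends to infinity, either always
on the future boundary or always on the past boundary. On that boundary choose
$o_n$ with $\kappa_n\le2\kappa_n(o_n)$. After applying isometries and passing to
a subsequence, the frame at $o_n$ is a fixed frame $(X,Y)$, and the meridians
$C_n$ converge to a meridian $C$. We have $X,Y\in C^*$. No point of $C$ is
orthogonal to both $X$ and $Y$, so $X+Y$ pairs negatively with all of $C$. In
particular the convex cone generated by $C$ is closed.

We claim that this cone contains $X$ and $Y$. Otherwise the separation theorem
gives $T\in C^*$ with $\ip TX>0$ or $\ip TY>0$. After adding a small positive
multiple of $X+Y$, we may assume that $T$ pairs negatively with all of $C$, and
hence with all of $C_n$ for large $n$. By Lemma \ref{lem:dual} we have $q(T)<0$,
and we scale $T$ so that $q(T)=-1$. Lemma \ref{lem:max} then bounds
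$\kappa_n(o_n)$ independently of $n$, which is a contradiction.

So $X=\sum\xi_i$ and $Y=\sum\eta_j$ are finite sums of positive multiples of
points of $C$. All products between the summands are non-positive, so $\ip XY=0$
forces $\ip{\xi_i}{\eta_j}=0$ for all $i,j$. Since $q(X)<0$, two of the $\xi_i$
have negative product; call them $a_1,a_3$. Choose $a_2,a_4$ among the $\eta_j$
in the same way. After rescaling they satisfy \eqref{eq:rhombus}. Thus $C$ is a
rhombus, contrary to Lemma \ref{lem:rhombus}. \qed

\section{Approximation}\label{s:approx}

Let $\D_r$ be the hyperbolic ball of radius $r$ about the centre of $\D$.

\begin{proposition}\label{prop:approx}
Let $h^\pm$ and $f$ be as in Theorem \ref{thm:main}. There are $M$, $k$ and, for
all large $n$, equivariant triples $(h_n^+,h_n^-,f_n)$ such that
$h_n^\pm\in\cH_M$, $h_n^\pm=h^\pm$ on $\D_n$, the maps $f_n$ are
$k$-quasi-symmetric, and $f_n\to f$ uniformly.
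\end{proposition}

\begin{proof}
Let $F_\mu$ be a $k$-quasi-conformal extension of $f$. Surface groups are
residually finite, so there are torsion-free cocompact Fuchsian groups
$\Gamma_n^+$ whose open Dirichlet domains $U_n$ about the centre contain any given
compact set for large $n$. Let $\mu_n$ be the $\Gamma_n^+$-invariant Beltrami
coefficient equal to $\mu$ on $U_n$. Put
$\Gamma_n^-=F_{\mu_n}\Gamma_n^+F_{\mu_n}^{-1}$, and let $f_n$ be the boundary map
of $F_{\mu_n}$. By (Q2), $\Gamma_n^-$ is Fuchsian, $f_n$ is $k$-quasi-symmetric,
and $F_{\mu_n}\to F_\mu$ uniformly on $\overline\D$. The inverses then converge
too, so the fundamental domains $F_{\mu_n}(U_n)$ of $\Gamma_n^-$ also contain any
given compact set for large $n$. After passing to a subsequence, the translates
of $\D_{3n}$ under $\Gamma_n^+$ are disjoint, and likewise under $\Gamma_n^-$.

Write $h^\pm=e^{2\rho}h_{-1}$. By \eqref{eq:K},
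$1+\Delta\rho\ge(1+\epsilon)e^{2\rho}$. Let $\rho_0$ be the constant with
$(1+\epsilon)e^{2\rho_0}=1$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_n=\chi(r/n)$, where $r$
is the hyperbolic distance to the centre. The derivatives of $r$ of each positive
order are bounded outside $\D_1$, so those of $\chi_n$ are $O(1/n)$. Define
\[
\rho_n=\chi_n\rho+(1-\chi_n)\rho_0
\]
on $\D_{3n}$. Extend $\rho_n$ by $\Gamma_n^\pm$-invariance to the translates of
this ball, and by $\rho_0$ elsewhere. It is smooth, and its derivatives of orders
$0$ to $4$ are bounded independently of $n$. On $\D_{3n}$, convexity of the
exponential gives
\begin{align*}
1+\Delta\rho_n&=\chi_n(1+\Delta\rho)+(1-\chi_n)+O(1/n)\\
&\ge(1+\epsilon)\bigl(\chi_ne^{2\rho}+(1-\chi_n)e^{2\rho_0}\bigr)-O(1/n)
\ \ge\ (1+\epsilon)e^{2\rho_n}-O(1/n).
\end{align*}
So $h_n^\pm=e^{2\rho_n}h_{-1}$ has curvature at most $-1-\epsilon/2$ for large
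$n$.
\end{proof}

\section{The proof of the main theorem}\label{s:proof}

Take the triples $(h_n^+,h_n^-,f_n)$ of Proposition \ref{prop:approx}. By Theorem
\ref{thm:tam} and Lemma \ref{lem:equiv}, they are realized by subsets $\Omega_n$
with normalized isometries $V_n^\pm$, and
$\partial V_n^\pm=\partial\Pi_n^\pm$. By Proposition \ref{prop:bound} and
$\det B\ge1/M$, all principal curvatures lie in $[1/(M\Lambda),\Lambda]$, with
$\Lambda$ independent of $n$. We pass to subsequences freely.

\smallskip
\emph{Step 1. The projections converge.}
By Lemma \ref{lem:proj}(1), the four projections of $\Omega_n$ are uniformly
bi-Lipschitz. They fix $0,1,\infty$, so they preserve orientation and are
uniformly quasi-conformal. By (Q1), the pairs $\Pi_n^\pm$ converge uniformly on
$\overline\D$ to pairs $\Pi^\pm$ of normalized quasi-conformal homeomorphisms.
From $\partial\Pi_n^+=\partial\Pi_n^-\circ f_n$ we get
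\begin{equation}\label{eq:glue}
\partial\Pi^+=\partial\Pi^-\circ f .
\end{equation}
The common image of $\partial\Pi^+$ and $\partial\Pi^-$ is a quasi-circle.

\smallskip
\emph{Step 2. The isometries converge.}
We drop the sign $\pm$. The group $\SL$ acts properly on $\HH^2$, so by
\eqref{eq:proj} the frames $(V_n,N_n)$ are locally uniformly bounded. So is
$dV_n$, which is an isometry onto the orthogonal complement of the frame. By
\eqref{eq:structure}, $V_n$ is locally bounded in $C^2$ and $N_n$ in $C^1$.

Fix $x_0\in\D$, and consider $u=u_Z$ and $w=w_Z$ for $Z=N_n(x_0)$. As
$w(x_0)=1$, we have $\frac12\le w\le2$ on a ball about $x_0$ independent of $n$.
On this ball $h_n=h$ for large $n$, and by \eqref{eq:uw} and \eqref{eq:gram} the
function $u$ solves the Darboux equation
\[
\det{}_h(\nabla^2u-uh)=(-1-K)\,(1+|\nabla u|^2-u^2).
\]
These solutions are bounded in $C^2$. The equation is uniformly elliptic along
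them, because $\nabla^2u-uh=wb_n$. Theorem \ref{thm:nir} bounds all derivatives
of $u$ near $x_0$. This bounds those of $w=(1+|\nabla u|^2-u^2)^{1/2}$ and of
$b_n$, and then those of $V_n$ and $N_n$ by \eqref{eq:structure}. Hence $V_n^\pm$
converges smoothly on compact sets to an isometric immersion $V^\pm$ of
$(\D,h^\pm)$, with normal $N^\pm$, projections $\Pi^\pm$, and
$0<B\le\Lambda E$. Inequality \eqref{eq:dist} passes to the limit, so $V^\pm$ is
injective and proper.

\smallskip
\emph{Step 3. The convex subset.}
The meridians $C_n$ converge to a meridian $C$, which projects onto the
quasi-circle of Step 1. The cones $\widehat\Omega_n$ converge, in the Hausdorff
sense on the Euclidean unit sphere, to a closed convex cone $\widehat\Omega$. The
relations \eqref{eq:cone} pass to the limit. Since $b>0$, equations
\eqref{eq:structure} show that the values of $V^+$ span $\R^{2,2}$, and so do
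those of $N^+$. By \eqref{eq:cone}, $\widehat\Omega$ therefore has interior points
and contains no line. Its image $\Omega$ in $\RP^3$ is thus a convex body in an
affine chart. By Lemma \ref{lem:dual}, $\Omega$ lies in
$\AdS\cup\partial_\infty\AdS$, and $\partial_\infty\Omega$ is the quasi-circle of
Step 1.

The plane orthogonal to $N^\pm(x)$ supports $\Omega$ at $V^\pm(x)$. So $V^\pm$
maps $\D$ injectively and properly into
$\partial\Omega\setminus\partial_\infty\Omega$. By invariance of domain, its image
is a component of this set. By the Jordan curve theorem there are exactly two
components. The two images are different, because the inward normal is
past-directed along $V^+$ and future-directed along $V^-$. Hence $\Omega$ is a
globally hyperbolic convex subset, and
$V^\pm:(\D,h^\pm)\to\partial^\pm\Omega$ are isometries.

Finally, Lemma \ref{lem:proj}(2) shows that $V^\pm$ extends continuously by
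$\partial V^\pm=\partial\Pi^\pm$. So the isometries are normalized, and
\eqref{eq:glue} says that $\Phi_\Omega=f$. This proves Theorem
\ref{thm:main}. \qed

\end{document}
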